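# Power-Law Slowing of Tracers in a Self-Organized Critical Pile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that grains in the Oslo rice pile model slow down as a power of the system size $L$. For some $\epsilon>0$, the active zone is at least $L^{\epsilon}$ deep, and all but a fraction $L^{-\epsilon}$ of the grains need more than $L^{1+\epsilon}$ time steps to cross the pile. We also give upper bounds, which place the depth exponent in $(0,1/2]$ and the transit-time exponent in $(1,3/2]$. No scaling assumption is used. The proof treats stable states as paths in a random medium and compares shortcuts on many length scales.

---

A slowly fed pile can settle into a state where transport takes place through avalanches of all sizes [1], as piles of elongated rice do [2]. Christensen, Corral, Frette, Feder, and Jøssang [3] followed individual grains and found that they move more slowly in larger piles. They introduced the automaton now called the Oslo model. In their simulations the transit time $T$ scaled as $L^{\nu}$ with $\nu=1.30\pm0.10$, and the active zone depth $\lambda_L$ as $L^{\chi}$ with $\chi=0.25\pm0.10$.

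The model has since been mapped to a pinned elastic line [4], and its stationary state has been characterized algebraically [5]. The literal mean of $T$ is of order $L^2$ because of rare, deeply buried grains, so $\nu$ describes typical grains [6]. Pradhan and Dhar argued that $\Pr(T>t)$ decays as $1/t$ up to logarithms [6]. Large simulations [7] and a nonrigorous hydrodynamic argument [8] point to $\chi=1/4$. However, the usual bound from disorder fluctuations [9], even with scaling assumed, gives only $\chi\ge0$. For the related activated random walk, the critical density and heavy-tailed avalanches are now established, but not the exponents [10,11]. We know of no proof that $\lambda_L$ or the typical value of $T/L$ diverges. Here we show that both diverge as powers of $L$.

The pile has heights $h_1,\dots,h_L$, with $h_{L+1}=0$. Site $x$ topples, passing one grain to the right, when $h_x-h_{x+1}$ exceeds its threshold. The threshold is then redrawn, and equals 2 with probability $p$ and 1 otherwise. Ref. [3] has $p=1/2$. One grain is added at site 1 per time step, after the previous avalanche has ended. The transit time $T$ is the number of further additions before a given grain leaves, and $\lambda_L^2=L^{-1}\sum_x\operatorname{Var}h_x$. We let the top grain of a site move, with any fixed rule for the order of topplings.

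**Theorem.** *For each $0<p<1$ there are $\epsilon>0$ and $C<\infty$ such that, in the stationary state, for all large $L$ and all $t\ge1$,*

$$L^{\epsilon}\le\lambda_L\le C\sqrt{L\log L},\tag{1}$$

$$\Pr(T\le L^{1+\epsilon})\le L^{-\epsilon},\tag{2}$$

$$\Pr(T\ge t)\le C\,L^{3/2}\sqrt{\log(L+t)}\,/\,t.\tag{3}$$

The lower bounds are the main result. Equation (2) holds whichever grain is chosen to move in a toppling. Below, $c$ and $C$ are positive constants that depend only on $p$ and may change from line to line.

We use the interface description of Ref. [4]. Starting from the empty pile, let $u(0)$ count the added grains and $u(x)$ the topplings of site $x$, and put $u(L+1)=u(L)$. Then $h_x=u(x-1)-u(x)$, and the slope is $\Delta u(x)=u(x-1)-2u(x)+u(x+1)$. Let $\zeta(x,k)$ be the threshold of site $x$ after $k$ topplings, extended to an independent family on $\mathbb Z^2$. The thresholds with a given $x$ form a *column*. A *path* is an integer function on an interval with

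$$\Delta u(x)\le\zeta(x,u(x))$$

at every interior point (compare Refs. [10,12]). It has *slack* $s$ at $x$ if $\Delta u(x)\le\zeta(x,u(x))-s$. Paths have three elementary properties.

(i) *Gluing.* The lower envelope of several paths is a path if, at each interior point of their joint domain, the minimum is attained by a path having that point in its interior. Indeed, lowering the neighboring values only lowers $\Delta u$. In particular, there is a least path with given end values, which we call *minimal*. It increases with the end values, and its restrictions are minimal.

(ii) *Shear.* Shifting each column by an integer preserves the law of $\zeta$. Thus adding an integer affine function to all paths is a statistical symmetry [9]. Adding $a|x'-x|$, with $a$ an integer, turns slack $s+2a$ at $x$ into slack $s$.

(iii) *Monotonicity.* The existence of a path of a prescribed shape is an increasing event. Such events are positively correlated (the Harris inequality). If one has probability $q$, it is certified by $k$ disjoint sets of thresholds with probability at most $q^k$ (the BK inequality) [13].

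Call a path on $[0,L+1]$ *stable* if $u(L+1)=u(L)$. Topplings cannot take $u$ above a nonnegative stable $v$ with $v(0)\ge u(0)$, since $\Delta u\le\Delta v\le\zeta$ wherever the two touch. This is the least action principle [14]. A stable path with $v(0)=t$ is at least $t-L(L+1)$. For $t\ge L(L+1)$, the state after $t$ additions is therefore the least stable path $u^t$ with $u^t(0)=t$, and

$$t-L(L+1)\le u^t\le t.$$

By (ii), $u^t-t$ is stationary in $t$, in agreement with Ref. [5]. By (i), $u^t$ is minimal on each subinterval of $[0,L]$. We take $t\ge2L(L+1)$ throughout.

Let $-S_\ell$ be the midpoint value of the minimal path on $[-\ell,\ell]$ with zero end values. We call $S_\ell$ the *sag*. Any line on an interval of length $2\ell$ is within $\ell$ of an integer affine function. Hence, given reals $a_\pm$ and $r\ge\ell$, every minimal path with $|u(x\pm\ell)-a_\pm|\le r$ obeys

$$\bar a-S'-3r\le u(x)\le\bar a-S''+3r,\qquad \bar a=\tfrac12(a_-+a_+).\tag{4}$$

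Here $S'$ and $S''$ are distributed as $S_\ell$ and depend only on the columns strictly between $x-\ell$ and $x+\ell$. The lower bounds rest on the following estimate.

**Proposition.** *There are $\epsilon_0,\eta\in(0,1)$ such that, for every large $n$, some $\ell\in[\eta n,n]$ satisfies*

$$\Pr\big(|S_\ell-s|>n^{1+\epsilon_0}\big)\ge\eta\quad\text{for all real }s.$$

We first deduce the Theorem. Put $r=n^{1+\epsilon_0}/4$, and let $F$ be a deterministic function. If $u^t$ is within $r$ of $F$ at $x$ and $x\pm\ell$, then Eq. (4) requires $S'\ge s-4r$ and $S''\le s+4r$, for a number $s$ fixed by $F$. One of these conditions fails with probability at least $\eta/2$. Disjoint blocks of columns are independent, so on the grid $\Gamma=\ell\mathbb Z\cap[0,L]$,

$$\Pr\big(|u^t-F|\le r\text{ on }\Gamma\big)\le(1-\eta/2)^{\lfloor L/2\ell\rfloor}.\tag{5}$$

Take $n=\lfloor L/2\rfloor$ and $F=\langle u^t\rangle$. Since $u^t(x)=t-h_1-\dots-h_x$, its standard deviation is at most $L\lambda_L$. Chebyshev's inequality and Eq. (5) give $L\lambda_L\ge cr$, which is the lower bound in Eq. (1).

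For Eq. (2) we show that avalanches reaching the rim are rare. Take

$$\gamma=\epsilon_0/9,\quad n=\lfloor L^{1-\gamma}\rfloor,\quad w=\lfloor r/2\rfloor,\quad\delta=L^{-\gamma}.$$

For $b\in\mathbb Z^\Gamma$, let $\mathcal E_b$ be the event that some stable $v$ has $v(0)\ge t$ and $v\le(b+1)w$ on $\Gamma$. This is the same as $u^t\le(b+1)w$ on $\Gamma$. Call $b$ *high* if $\Pr(\mathcal E_b)\ge1-\delta$, and let $q$ be the probability that the vector $\lceil u^t/w\rceil$ on $\Gamma$ is high.

Consider two independent copies of $u^t$ whose vectors are both high. Except on an event of probability $2\delta q$, each lies below the other plus $2w$ on $\Gamma$. Equation (5) then gives $q^2\le2\delta q+e^{-cL^\gamma}$, so $q\le CL^{-\gamma}$.

Now add $\theta=\lfloor wL^{-2\gamma}\rfloor$ grains. The increment $u^{t+\theta}(x)-u^t(x)$ is nonnegative with mean $\theta$. It is therefore at most $w$ on all of $\Gamma$, except with probability $|\Gamma|\theta/w\le CL^{-\gamma}$. An avalanche that reaches the rim topples every site. If there are $k=\lceil L^{3\gamma}\rceil$ such avalanches, the states they leave use disjoint thresholds, and they certify $\mathcal E_b$ for $b=\lceil u^t/w\rceil$. By the BK inequality, the probability that this happens with a vector that is not high is at most

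$$(L^2+L+2)^{|\Gamma|}(1-\delta)^k\le e^{-cL^{2\gamma}}.$$

Thus, with probability $1-O(L^{-\gamma})$, fewer than $k$ of the $\theta$ avalanches reach the rim. In that case, the fraction of the $\theta$ grains that see such an avalanche within $L^{1+\gamma}$ steps is at most

$$(k+1)(L^{1+\gamma}+1)/\theta\le CL^{8\gamma-\epsilon_0}=CL^{-\gamma}.$$

No other grain can leave that soon. By stationarity, $\Pr(T\le L^{1+\gamma})\le CL^{-\gamma}$, which gives Eq. (2).

The upper bounds follow from shear. We have $h_1\ge k$ exactly when some path has $v(0)=t$, $v(1)\le t-k$, and $v(L+1)\ge v(L)$. So $h_1$ has the law of the maximum of $v(L+1)-v(L)$ over paths with $v(0)=0$ and $v(1)\le0$.

Reveal the columns from left to right. Changing the current column from all 1's to all 2's raises the conditional mean of this maximum by exactly 1, as is seen by shearing the unrevealed columns. Each martingale increment thus ranges over an interval of length 1. The Azuma–Hoeffding inequality gives

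$$\Pr(|h_1-\langle h_1\rangle|\ge a)\le2e^{-2a^2/L}.$$

Let $H_x(k)$ be the stable height at $x$ of the pile formed by sites $x,\dots,L$ after it has received $k$ grains. It obeys the same bound. Between avalanches $h_x=H_x(u(x-1))$, and during avalanches least action gives $h_x\ge H_x(u(x-1))$. Over $t$ time steps, $u(x-1)$ stays in a deterministic set of $O(t+L^2)$ values. A union bound over these values, as in Ref. [11], shows that $\max_k|H_x(k)-\langle H_x\rangle|$ has root mean square at most $C\sqrt{L\log(L+t)}$. Taking $t=1$ completes Eq. (1).

Each of the last $t$ grains that is still in the pile lies above the lowest height reached at its site during those $t$ steps. The mean number of such grains is therefore at most $CL^{3/2}\sqrt{\log(L+t)}$. This mean also equals $\sum_{s<t}\Pr(T>s)\ge t\Pr(T\ge t)$, which proves Eq. (3).

It remains to prove the Proposition. The idea is to suppose that the width of paths grows only linearly over many scales. A path can then be shortcut from below on each scale, and a shortcut creates slack. Shortcuts on different scales yield disjoint events, so their probabilities add. The resulting slack lets paths bend more than the median sag allows. Local modification arguments of a similar spirit appear in Ref. [15].

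We may take $n$ to be a power of 2, and all scales below are powers of 2. Define $\mu\ge0$ so that $\mu n^2/2$ is a median of $S_n$. Then $\mu\le2-c$ for large $n$. Indeed, if $S_n\ge(2-c)n^2/2$, summation by parts gives $\sum_{|x|\le n/2}(2-\Delta u)\le2cn$ for the minimal path. There are at most $Cn^4\binom{n+1+\lfloor2cn\rfloor}{\lfloor2cn\rfloor}$ possible restrictions to this interval. Each requires $(1-2c)n$ thresholds to equal 2, so for small $c$ the total probability tends to zero.

From now on we draw paths in the coordinate $y=u-\mu x^2/2$. By translation and shear, an estimate relative to one line on an interval of length $2\ell$ transfers to any other such line and interval, with an error $\ell$ in position.

Let $W(\ell)$ be the least integer such that, for each such line and interval, some path stays within $W(\ell)$ of the line with probability at least $1/2$. The function $W$ is nondecreasing, and $W(\ell)\le C\ell^2$. For a positive integer $\tau$, we write $\mathrm H(\tau,m)$ for the hypothesis

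$$W(\ell)\le\tau\ell\quad\text{for all scales }\ell\le m.$$

Disjoint bands are independent. So if each vertical translate of a curve is followed within $w$ with probability at least $q$, a band of height $aw$ along the curve contains a path with probability at least $1-(1-q)^{\lfloor a/3\rfloor}$. We call this *stacking*.

Call $y$ *taut* if, whenever a line is on or above $y$ at both ends of a subinterval, every path on or above that line is on or above $y$ there. By gluing, minimal paths are taut, and so is the least path in a straight band. At scale $\ell$, let $\omega_i$ be the largest distance of $y$ from its chord on the block $[(i-1)\ell,(i+1)\ell]$.

**Lemma 1.** *Assume $W(2\ell)\le2\tau\ell$, and put $w=\tau\ell$. For an integer sequence $b$, let $k_i=b_{i-1}-2b_i+b_{i+1}$. There are variables $X_i(b)\ge1$, with $\Pr(X_i>a)\le Ce^{-ca}$, such that every taut path with $b_i=\lceil y(i\ell)/w\rceil$ satisfies*

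$$-k_i\le CX_i,\qquad\omega_i\le Cw\,(X_i+|k_i|+|k_{i+1}|).$$

*The variable $X_i$ depends only on $b_{i-1},\dots,b_{i+2}$ and the columns strictly between $(i-1)\ell$ and $(i+2)\ell$.*

*Proof.* Measure heights in units of $w$, from the line through the points $((i\pm1)\ell,wb_{i\pm1})$. Then $-1<y\le0$ at the ends of the block. Let $X'$ be the least integer $a\ge1$ for which a path on the block lies between 0 and $a$. Tautness gives $y\le X'$, and hence $-k_i\le2X'+2$.

With $\kappa=|k_i|+|k_{i+1}|$, we have $y((i+2)\ell)\le\kappa$. Let $g_a$ be the line from height $-2\kappa-3a-3$ at $(i-1)\ell$ to height $\kappa$ at $(i+2)\ell$. Let $X''$ be the least $a\ge1$ for which a path lies between $g_a$ and $g_a+a$. That path is at most $-1$ at $(i+1)\ell$, so it is strictly below $y$ there. Tautness then forces $y>g_{X''}$ on the whole block. Take $X_i=X'+X''$, whose tail is bounded by stacking. ∎

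**Lemma 2.** *Assume $\mathrm H(\tau,m)$. With probability at least $1/4$ there is a path on $[-m,m]$ with $|y|\le\tau m$ such that $\sum_{|i|<m/\ell}\omega_i\le C\tau m$ at every scale $\ell\le m$.*

*Proof.* Take the least path in the band, which exists with probability at least $1/2$. Put $N=m/\ell$, so that $|b_i|\le N$. The last block has $|k_{N-1}|\le4N$ and $\omega_{N-1}\le2\tau m$. This also settles $N=1$.

For fixed $b$, the $X_i$ with $i\le N-2$ split into three independent families. Hölder's inequality gives $\langle e^{c\sum X_i}\rangle\le C^N$. By Markov's inequality, the bound

$$\sum_iX_i\le CN+C\sum_i\log(1+|k_i|)\tag{6}$$

fails with probability at most $e^{-C'N}\prod_i(1+|k_i|)^{-2}$, where $C'$ can be made as large as we wish. Summing over the first two values of $b$ and over the $k_i$ shows that Eq. (6) holds for all $b$, except with probability $e^{-10N}$. These exceptions sum over scales to less than $1/4$.

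The sum $\sum k_i$ telescopes and is $O(N)$. Lemma 1 and Eq. (6) therefore give $\sum|k_i|\le CN+C\sum\log(1+|k_i|)$. Hence $\sum|k_i|\le CN$ and $\sum X_i\le CN$, and Lemma 1 gives the claim. ∎

For given $\tau$, let $\phi(\ell,s)$ be the infimum, over intervals of length $2\ell$ and lines on them, of the probability that some path stays within $25\tau\ell$ of the line and has slack $s$ at the center. It is nonincreasing in $s$. By shear, $\phi(\ell,s+2a)$ is the corresponding infimum for slack $s$ and V-shaped curves, that is, lines plus $a|x'-x|$, where $x$ is the center. The next lemma is the central step.

**Lemma 3.** *There are an integer $B\ge25$ and a constant $c_1>0$ with the following property. Let $\mathcal J$ be a finite set of integers $j\ge\log_2(11B)$ such that $2^{j'-j}\ge24j'$ whenever $j<j'$ are in $\mathcal J$. Under $\mathrm H(\tau,2\ell)$, for integers $s\ge0$,*

$$\phi(\ell,s)\ge c_1\min\Big\{1,\ \sum_{j\in\mathcal J}\frac{\phi(2^{-j}\ell,\ s+24B\tau)}{j}\Big\}.\tag{7}$$

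*Terms with $2^j>\ell$ are omitted.*

*Proof.* Write $\ell_j=2^{-j}\ell$ and $w_j=B\tau\ell_j$. Let $\alpha_j$ be the $j$th term of the sum, and $\alpha=\sum\alpha_j$. Call $j$ *tame* for a path at $x$ if, on $[x-\ell_j,x+\ell_j]$, the path stays within $w_j$ of a line whose slope has modulus at most $B\tau j$.

Take the path of Lemma 2 with $m=2\ell$. For $|x|\le\ell$, use the block of half-length $2\ell_j$ whose center is nearest to $x$. It contains $[x-\ell_j,x+\ell_j]$, and its $\omega$ is at most $C\tau\ell_j$ on average over $x$. The chords for $j$ and $j+1$ both approximate the path on $[x-\ell_{j+1},x+\ell_{j+1}]$, so their slopes differ by at most $C\tau$ on average. The slope for $j=0$ is at most $\tau$. For large $B$, each $j$ is therefore tame at three quarters or more of the sites $x$.

Call a path on $[x-\ell,x+\ell]$ *good* if $|y|\le2\tau\ell$ and the $j$ that are tame at $x$ have total weight $\sum\alpha_j\ge\alpha/2$. By averaging, we can fix a site $x$ for which a good path exists with probability at least $1/8$. Call a path on this interval *loose* if $|y|\le3\tau\ell$ and it has slack $s$ at $x$. Let $\mathcal S$ be the event that a loose path exists. Then $\phi(\ell,s)\ge\Pr(\mathcal S)$.

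Consider pairs $(j,g)$, where $g$ is a line with $g(x)\in w_j\mathbb Z$ and slope in $B\tau\{-j,\dots,j\}$. Associate to the pair the box

$$R=\{(x',y):|x'-x|\le\ell_j,\ |y-g(x')|\le9w_j\}$$

and three events:

- $\mathcal A$: a good path stays within $2w_j$ of $g$ on $[x-\ell_j,x+\ell_j]$.
- $\mathcal C$: a path on $[x-\ell_j,x+\ell_j]$ with slack $s$ at $x$ stays within $w_j$ of $g-8w_j+12B\tau|x'-x|$.
- $\mathcal D$: no loose path avoids $R$, and no good path passes above $R$ while avoiding it.

The event $\mathcal C$ depends only on thresholds in $R$, and $\Pr(\mathcal C)\ge j\alpha_j$ by shear. The event $\mathcal D$ depends only on thresholds outside $R$. Both $\mathcal A$ and $\mathcal C$ are increasing. Conditioning on the outside and applying the Harris inequality gives

$$j^{-1}\Pr(\mathcal A\cap\mathcal C\cap\mathcal D)\ge\alpha_j\Pr(\mathcal A\cap\mathcal D).\tag{8}$$

Suppose that a good path exists but $\mathcal S$ fails. Choose a good path that is highest at $x$. For each of its tame $j$, rounding the line gives a $g$ for which $\mathcal A\cap\mathcal D$ holds. The right sides of Eq. (8) thus sum to at least $\frac{\alpha}{2}\,[\frac18-\Pr(\mathcal S)]$.

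On $\mathcal A\cap\mathcal C$, the V-shaped path is above the good path at its ends and below it at $x$. Their envelope, which we call the *shortcut*, has slack $s$ at $x$. It is loose because $11w_j\le\tau\ell$. Hence $\mathcal A\cap\mathcal C\subset\mathcal S$.

Now suppose that $\mathcal A\cap\mathcal C\cap\mathcal D$ holds for two pairs $(j,g)$ and $(j',g')$, and let $R'$ be the second box. Assume first that $j<j'$, and put $\beta=g'(x)-g(x)$. The box $R'$ lies within $11j'w_{j'}\le w_j/2$ of $g+\beta$.

- If $\beta\le-3w_j$, the good path of the first pair passes above $R'$.
- If $\beta>-3w_j$, then $R'$ lies above $g-3.5w_j$. On the columns of $R'$, the shortcut of the first pair is at most $g-7w_j+12w_{j'}\le g-6.5w_j$, so it avoids $R'$.

Both cases contradict $\mathcal D$ for the second pair. So $j=j'$. If the slopes also agree, then $|\beta|<12w_j$, since otherwise the higher good path passes above the lower box. At most $12(2j+1)\le36j$ pairs can therefore occur together, all with the same $j$. Summing Eq. (8) gives

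$$36\Pr(\mathcal S)\ge\tfrac{\alpha}{2}\big[\tfrac18-\Pr(\mathcal S)\big],$$

which implies Eq. (7). ∎

The choice of $\mu$ limits the available slack. We show this by gluing local paths along a percolation cluster, as in Ref. [16].

**Lemma 4.** *There is an integer $A$ such that $\phi(\ell,2A\tau)<c_1$ for all $\tau$ and all scales $\ell\le n$.*

*Proof.* Suppose not. Put $d=A\tau\ell$, $N=n/\ell$, and $F=\frac d2(x/\ell)^2$. Let $V_i$ be the tangent to $F$ at $i\ell$, plus $A\tau|x-i\ell|$. On block $i$, the difference $V_i-F$ rises from 0 at the center to $d/2$ at the ends. Declare $(i,h)\in\mathbb Z^2$ open if a path on this block lies between $V_i+hd/10$ and $V_i+(h+1)d/10$.

This field has range of dependence at most 6. By stacking, the probability that a site is open tends to 1 as $A\to\infty$. The standard contour bound for finite-range dependent oriented percolation [17] now gives the following, for large $A$ and every $N\ge1$. With probability at least $3/4$, there are open sites $(i,h_i)$ for all $|i|<N$, with $0\le h_i\le N$ and $|h_{i+1}-h_i|\le1$.

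The corresponding paths glue, because their ends lie strictly above the centers of their neighbors. The envelope has $y(\pm n)\ge dN^2/2$ and $y(0)\le(N+1)d/10<dN^2/2$. Comparison with the minimal path gives $\Pr(S_n>\mu n^2/2)\ge3/4$, contrary to the definition of $\mu$. ∎

To iterate Eq. (7) we need some initial slack. For a large constant $\tau_0$, let $\sigma(m)$ be the least integer $\tau\ge\tau_0$ for which $\mathrm H(\tau,m)$ holds.

**Lemma 5.** *Fix $\tau_0$ large enough, and let $M$ be a large even integer. Put $\tau=2\sigma(m)$, and assume $\mathrm H(\tau,Km)$ with $K\ge CM^2$. Then $\phi(\ell_0,s_0)\ge e^{-CM}$ for some scale $\ell_0\le CM^2m$ and some integer $s_0\in[cM\tau,CM\tau]$. The constants do not depend on $M$.*

*Proof.* We first find $\ell'\le m$ and $d\in[c\tau\ell',C\tau\ell']$ with the following property.

(∗) With probability at least $e^{-CM}$, a path on $[-M\ell',M\ell']$ stays within $C\tau\ell'$ of $F=\frac d2(x/\ell')^2$.

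If $\sigma(m)=\tau_0$, take $\ell'=1$, $d=2-\mu$, and the path $u=x^2$. It requires $2M-1$ thresholds to equal 2.

Otherwise some $\ell\le m$ has $W(\ell)>\tau\ell/4$. Let $N$ be a large power of 2, chosen before $\tau_0$. Since $W(\ell)\le C\ell^2$, we have $\ell\ge N$ for large $\tau_0$. Put $\ell'=\ell/N$ and $\xi=\tau\ell'/N^2$. Let $y$ be the least path with $|y|\le\tau N\ell$ on $[-N\ell,N\ell]$. We claim that, with probability at least $0.1$, it exists and has a second difference of at least $\xi$ on the grid $\ell'\mathbb Z$.

Suppose not. Until the claim is proved, constants are independent of $N$ and $\tau_0$. Apply Lemma 1 at scale $\ell'$, with a union bound over the $O(N^{10})$ choices of local data. With probability at least $0.3$, the path exists, all these second differences are below $\xi$, and all $X_i\le C\log N$. Then $|k_i|\le C\log N$. In the middle half of the interval, $y$ is therefore within $C\tau\ell'\log N$ of its linear interpolation on the grid.

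The interpolation of $y(i\ell')-\xi i^2/2$ is concave and bounded by $2\tau N\ell$. Its slope thus varies by at most $16\tau$ in the middle half. Divide this half into $N/2$ intervals of length $2\ell$, and put $w=C\tau\ell N^{-1}\log N$. On average over these intervals, $y$ is within $w$ of its chord. The second differences of $y$ at their endpoints have total modulus at most $Nw$.

The endpoint values, rounded to multiples of $w$, consequently form one of at most $e^{CN}$ sequences. On at least $N/4$ intervals, $y$ is within $3w$ of the rounded chord. Let $q$ be the supremum, over lines and intervals of length $2\ell$, of the probability that a path stays within $3w$ of the line. Independence gives $0.3\le e^{CN}q^{N/4}$, so $q\ge c$. Stacking now gives $W(\ell)\le C(w+\ell)$. This is less than $\tau\ell/4$ if first $N$ and then $\tau_0$ are large, and the claim follows.

We now fix $N$ and $\tau_0\ge16N^2$. In the claim, round the two outer values down to multiples of $\xi/8$. There are boundedly many choices of location and rounded values, so one choice has probability at least $c$. We transfer it to other lines, with an error $\ell'\le\xi/16$, and put $d=\xi/4$. For every line $g$ on an interval of length $2\ell'$, there is then, with probability at least $c$, a path within $C\tau\ell'$ of $g$ whose center is at most $g$ and whose ends are at least $g+d$. Apply this to the tangents of $F$ at $i\ell'$, for $|i|<M$. The resulting paths glue, and the Harris inequality gives (∗).

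Finally we attach straight arms. Put $a=dM/(2\ell')$, $D=dM^2/8$, and $V=a|x|-D$. On $[-M\ell',M\ell']$ we have $0\le F-V\le D$, with value 0 at $|x|=M\ell'/2$ and value $D$ at $|x|=M\ell'$. Choose $\ell_0$ with $D/16<\tau\ell_0\le D/8$. For large $M$ we have $\ell_0>M\ell'$, and the error in (∗) is less than $D/4$.

On each side, with probability at least $1/2$, a path on $M\ell'/2\le|x|\le\ell_0$ lies between $V+D/4$ and $V+D/2$. These two paths glue to the one in (∗). The envelope is within $20\tau\ell_0$ of $a|x|$. The Harris inequality and shear give the lemma with $s_0=2\lfloor a\rfloor$. ∎

We can now show that, for some constant power of two $K$,

$$\sigma(Km)>2\sigma(m)\qquad\text{whenever }Km\le n.\tag{9}$$

Suppose that Eq. (9) fails. Then $\mathrm H(\tau,Km)$ holds with $\tau=2\sigma(m)$, and Lemma 5 applies. Put $s_r=s_0-24B\tau r$ for $0\le r\le r_*=\lfloor s_0/(48B\tau)\rfloor$. For large $M$ we have $cM\le r_*\le CM$ and $s_r\ge2A\tau$. By Lemma 4, the minimum in Eq. (7) is then attained by the sum.

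Let $J=\max\mathcal J$ and $Q=c_1\sum_{j\in\mathcal J}1/j$, and set

$$Z_r=\sum_{k=0}^{rJ}\phi(2^k\ell_0,s_r).$$

Equation (7) gives $Z_r\ge QZ_{r-1}$, and therefore

$$r_*J+1\ge Z_{r_*}\ge Q^{r_*}e^{-CM}.\tag{10}$$

The spacing condition in Lemma 3 permits the $i$th element of $\mathcal J$ to be $O(i\log i)$. Since $\sum1/(i\log i)$ diverges, $Q$ can be made as large as we wish. Fix $\mathcal J$, independently of $M$, so that the right side of Eq. (10) is at least $e^M$. The left side is $O(M)$, so a large fixed $M$ gives a contradiction. Only scales up to $2^{r_*J+1}\ell_0$ were used, and we choose $K$ to cover them. This proves Eq. (9).

Put $\tau=\sigma(n/2)$. Iterating Eq. (9) gives $\tau\ge cn^{1/\log_2K}$. Equation (9) also shows that $\mathrm H(\tau-1,n/2)$ fails at a scale larger than $n/(2K)$. Hence

$$W(n/2)\ge\tau n/(4K).\tag{11}$$

The last step turns this width into fluctuations of the sag. Let $I$ be a large constant integer, let $\eta$ be small depending on $I$, and put $w=\eta\tau n$. For large $n$ we have $w\ge n$. Suppose that for each $j\le I$ there is a number $s_j$ with

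$$\Pr\big(|S_{2^{-j}n}-s_j|>w\big)<\eta.\tag{12}$$

Let $u$ be the minimal path on $[-n,n]$ with zero ends, and let $\Pi=\mu(x^2-n^2)/2$. We claim that, with probability at least $1-C_j\eta$, we have $|u-\Pi|\le C_jw$ at all multiples of $2^{-j}n$. The constants $C_j$ do not depend on $\eta$.

For $j=0$ this holds because $\mu n^2/2$ is a median. For the step from $j-1$ to $j$, put $\ell=2^{-j}n$ and $\beta=s_j-\mu\ell^2/2$. Equations (4) and (12) give $u=\Pi-\beta+O(w)$ at the odd multiples of $\ell$. Applying them again at $x=0$ gives $u(0)=\Pi(0)-2\beta+O(w)$. Each of these boundedly many statements fails with probability $O(\eta)$. They thus hold together with $u(0)=\Pi(0)+O(w)$ with positive probability. So the number $\beta$ is $O(w)$, and the claim follows.

Take $\ell=2^{-I}n$, and choose $\eta$ so that $C_Iw<\tau\ell$ and $C_I\eta<0.1$. Apply Lemma 1, with a union bound over the $O(2^I)$ choices of local data. With probability at least $0.8$, we obtain $|u-\Pi|\le CI\tau\ell$ throughout $[-n/2,n/2]$. Thus

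$$W(n/2)\le CI2^{-I}\tau n+n.$$

For large $I$ and then large $n$, this contradicts Eq. (11). So for some $j\le I$, Eq. (12) fails for every choice of $s_j$. Since $w\ge c\,n^{1+1/\log_2K}$, the Proposition follows after decreasing $\eta$ if necessary. This completes the proof of the Theorem.

In conclusion, the typical velocity $L/T$ of a grain in the Oslo model vanishes as a power of the system size, and the active zone deepens as a power. The associated elastic line fluctuates by at least $L^{1+\epsilon}$, so the marginal bound of Ref. [9] is strict for this model. If the exponents exist, they satisfy $0<\chi\le1/2$ and $1<\nu\le3/2$. The $\epsilon$ supplied by the proof is very small, and we have not computed it. The relation $\nu=1+\chi$ and the value $\chi=1/4$ remain unproved.

---

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] V. Frette *et al.*, Nature **379**, 49 (1996).

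[3] K. Christensen, Á. Corral, V. Frette, J. Feder, and T. Jøssang, Phys. Rev. Lett. **77**, 107 (1996).

[4] M. Paczuski and S. Boettcher, Phys. Rev. Lett. **77**, 111 (1996); G. Pruessner, Phys. Rev. E **67**, 030301 (2003).

[5] D. Dhar, Physica A **340**, 535 (2004).

[6] D. Dhar and P. Pradhan, arXiv:cond-mat/0404019; P. Pradhan and D. Dhar, arXiv:cond-mat/0511237.

[7] P. Grassberger, D. Dhar, and P. K. Mohanty, Phys. Rev. E **94**, 042314 (2016).

[8] A. Shapira and K. J. Wiese, J. Stat. Mech. (2023) 063202.

[9] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986); O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).

[10] C. Hoffman, T. Johnson, and M. Junge, arXiv:2406.01731; C. Hoffman, T. Johnson, M. Junge, and J. Meisel, arXiv:2605.00207.

[11] T. Johnson, M. Junge, and J. Meisel, arXiv:2609.31843.

[12] H. A. Makse, S. Buldyrev, H. Leschhorn, and H. E. Stanley, arXiv:cond-mat/9608033.

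[13] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999), Chap. 2.

[14] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992); A. Fey, L. Levine, and Y. Peres, J. Stat. Phys. **138**, 143 (2010).

[15] H. Kesten, J. Math. Phys. **4**, 960 (1963); M. Damron, J. Hanson, and P. Sosoe, Commun. Pure Appl. Math. **74**, 679 (2021).

[16] N. Dirr, P. W. Dondl, and M. Scheutzow, Interfaces Free Bound. **13**, 411 (2011).

[17] R. Durrett, Ann. Probab. **12**, 999 (1984); T. M. Liggett, R. H. Schonmann, and A. M. Stacey, Ann. Probab. **25**, 71 (1997).
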